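\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\Np}{\mathcal{N}^{1,\mathrm{prox}}_{\mathcal{D}}}
\newcommand{\Ns}{\mathcal{N}^{2}_{\mathcal{D}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}

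\begin{document}

\title[Stochastic invariance without compactness]{Stochastic invariance in infinite dimension without compactness and rank conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the stochastic invariance of an arbitrary closed subset of a Hilbert space by conditions on its proximal normals. Abi Jaber and Tappe obtained such a characterization for sets with the Heine--Borel property and dispersion operators of class $C^2$ and finite rank. We show that the normal vector conditions are equivalent to the positive maximum principle for every closed set and every differentiable dispersion operator, of any rank. They are equivalent to invariance if the set is locally compact, and for every closed set if the drift and the derivative of the dispersion operator have an Osgood modulus of continuity. For any other modulus this last statement is false.
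\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be a separable Hilbert space and $W$ a Wiener process with nuclear covariance $Q$. We study the stochastic differential equation
\begin{align}\label{SDE}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x,
\end{align}
whose coefficients are continuous and grow at most linearly. A closed set $\D\subset H$ is \emph{stochastically invariant} if each of its points is the starting point of a weak solution that never leaves $\D$.

In finite dimension, invariance was characterized by second order normals in \cite{BJ}, and by first order normals and the Stratonovich drift in \cite{DF,BQRT}, for smooth $\sigma$. Abi Jaber, Bouchard and Illand \cite{ABI} showed that it is enough for the dispersion operator
\[
C:=\sigma Q^{1/2}(\sigma Q^{1/2})^*
\]
to have a locally Lipschitz derivative. In infinite dimension, Nakayama \cite{Nak} treats general closed sets for smooth $\sigma$. He also allows an unbounded linear term in the drift, which is not considered here. Affine diffusions on cones are constructed in \cite{STY}.

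The closest earlier result is due to Abi Jaber and Tappe \cite[Thm.~2.32]{AT}. They carry the criterion of \cite{ABI} over to Hilbert spaces under three hypotheses:
\begin{enumerate}
\item[(H1)] $C$ has an extension of class $C^2$ with values in the nuclear operators.
\item[(H2)] $C(x)$ has closed range, that is, finite rank, for each $x\in\D$.
\item[(H3)] $\D$ has the Heine--Borel property: its closed bounded subsets are compact.
\end{enumerate}
If $\dim H=\infty$, then (H2) excludes the equation $dX=dW$, and (H3) excludes the positive cone of $\ell^2$ and all sets with an interior point. Our aim is to find out what is really needed in place of these hypotheses.

Let $(q_k)$ be an orthonormal basis of $(\ker C(x))^\perp$ made of eigenvectors of $C(x)$. We compare three statements:
\begin{enumerate}
\item[(i)] $\D$ is stochastically invariant.
\item[(ii)] Every proximal normal $u$ to $\D$ at a point $x\in\D$ satisfies
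\[
C(x)u=0,\qquad \la u,b(x)\ra-\frac12\sum_k\la u,DC(x)[q_k]q_k\ra\le0 .
\]
\item[(iii)] The positive maximum principle holds for the generator of \eqref{SDE}.
\end{enumerate}
Under (H2), statement (ii) is the condition of \cite{AT}.

Our first result (Theorem~\ref{thm-main}) gives (i) $\Rightarrow$ (ii) $\Leftrightarrow$ (iii) whenever the derivative in (ii) exists. Nothing is assumed about the set, the rank or the continuity of $DC$. All three statements are equivalent if $\D$ is locally compact. This contains the theorem of \cite{AT}, and in $\R^d$ it lowers the regularity required in \cite{ABI}. The three statements are also equivalent for \emph{every} closed set if $b$ and $DC$ locally have a modulus of continuity $\omega$ with
\begin{align}\label{osgood}
\int_0^1\frac{dr}{\omega(r)}=\infty .
\end{align}
In particular, for a locally Lipschitz drift both (H2) and (H3) can be deleted. Theorem~\ref{thm-sigma} is the corresponding statement for the Stratonovich drift, and extends \cite[Thm.~2.37]{AT}.

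Our second result (Theorem~\ref{thm-sharp}) shows that \eqref{osgood} is the exact threshold, for $b$ and for $DC$ separately. If it fails, then (ii) does not imply (i), even for a set which is locally compact at all points but one. For the drift this is to be expected from the failure of Peano's theorem \cite{God} and the sharpness of Osgood's theorem \cite{Shk} in infinite dimension. Our example for $DC$ has constant drift and noise of rank at most one.

The proofs take a different route from \cite{ABI,AT}; they use neither double stochastic integrals nor smooth eigenvectors. A separation argument converts the positive maximum principle into Markov chains on $\D$ which are locally consistent with \eqref{SDE}, in the terminology of \cite{KD}. The series in (ii) is then identified with an extremum over second order normals. One inequality comes from following the vector fields $C(\cdot)w$ away from $x$, an idea taken from \cite{BQRT,ABI,AT}. For the opposite inequality we follow them from nearby points back towards $x$. Tightness of the chains comes from an Osgood inequality for a measure of noncompactness. This is a classical device, applied in \cite{JKR} to stochastic equations with a condition on $\sigma$. We can work with a condition on $C$ because bounded operators from $H$ to $\ell^1$ are compact.

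Section~\ref{sec-main} contains the setting and the statements, and Section~\ref{sec-examples} some applications. The Markov chains are built in Section~\ref{sec-chains}. Sections~\ref{sec-nec}, \ref{sec-pmp} and~\ref{sec-suff} prove (i) $\Rightarrow$ (iii), (ii) $\Leftrightarrow$ (iii) and (iii) $\Rightarrow$ (i). Sections~\ref{sec-series} and~\ref{sec-sharp} contain two postponed proofs, and Appendix~\ref{app} collects standard tools from martingale theory.

\section{Presentation of the main results}\label{sec-main}

\subsection{The general framework}

We write $L(H)$, $L_1(H)$ and $L_2(H)$ for the bounded, nuclear and Hilbert--Schmidt operators on the real Hilbert space $H$, with norms $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. The self-adjoint nuclear operators form the space $S_1(H)$, with positive cone $S_1^+(H)$. We put $h\otimes h:=\la\cdot,h\ra h$, and $B(x,r)$ is an open ball.

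The operator $Q\in S_1^+(H)$ is injective, $(e_j)$ is an orthonormal basis of its eigenvectors, and $L_2^0(H):=L_2(Q^{1/2}H,H)$. We fix a nonempty closed set $\D\subset H$. Only the values of the coefficients on $\D$ matter, so let $b:\D\to H$ and $\sigma:\D\to L_2^0(H)$, and set
\[
\Sigma:=\sigma Q^{1/2},\qquad \sigma^j:=\Sigma e_j,\qquad C:=\Sigma\Sigma^* .
\]
The following assumption is made throughout.

\begin{assumption}\label{ass-growth}
The maps $b:\D\to H$ and $\Sigma:\D\to L_2(H)$ are continuous, and $\|b(x)\|+\|\Sigma(x)\|_2\le L(1+\|x\|)$ for some constant $L$.
\end{assumption}

In particular $C:\D\to S_1^+(H)$ is continuous.

\subsection{The generator and the normal vectors}

For $\phi\in C^2(H)$ and $x\in\D$ let
\[
\gen\phi(x):=\la D\phi(x),b(x)\ra+\tfrac12\Tr\big(D^2\phi(x)C(x)\big).
\]
The \emph{positive maximum principle} is the requirement that $\gen\phi(x)\le0$ whenever $\phi(x)=\max_\D\phi\ge0$.

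A vector $u$ is a \emph{proximal normal} at $x\in\D$, written $u\in\Np(x)$, if the distance from $x+u$ to $\D$ is $\|u\|$. Equivalently,
\begin{align}\label{prox}
\la u,y-x\ra\le\tfrac12\|y-x\|^2\quad\text{for all }y\in\D .
\end{align}
The \emph{second order normal cone} $\Ns(x)$ consists of the pairs $(u,v)$, with $u\in H$ and $v\in L(H)$ self-adjoint, for which
\[
\la u,y-x\ra+\tfrac12\la v(y-x),y-x\ra\le o(\|y-x\|^2)\quad\text{as }\D\ni y\to x .
\]

\begin{remark}\label{rem-normals}
If $u\in\Np(x)$, then $(u,-\Id)\in\Ns(x)$. Conversely, if $(u,v)\in\Ns(x)$, then a positive multiple of $u$ lies in $\Np(x)$. Indeed, the quotient $\la u,y-x\ra/\|y-x\|^2$ is bounded above for $y\in\D\setminus\{x\}$ in some ball $B(x,r)$, and it is at most $\|u\|/r$ outside this ball.
\end{remark}

\subsection{The correction term}

\begin{definition}
A map $F:\D\to L(H)$ is \emph{scalarly differentiable} at $x\in\D$ if there is a bounded linear map $h\mapsto DF(x)[h]$ from $H$ to $L(H)$ such that, for all $u,w\in H$,
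\[
\big\la u,\big(F(y)-F(x)-DF(x)[y-x]\big)w\big\ra=o(\|y-x\|)\quad\text{as }\D\ni y\to x .
\]
\end{definition}

This holds if $F$ has an extension which is Fr\'echet differentiable at $x$. The derivative need not be unique, and we fix any choice. Suppose that $C$ is scalarly differentiable at $x$, and write
\[
C(x)=\sum_k\mu_k\,q_k\otimes q_k
\]
with $\mu_k>0$ and a finite or infinite orthonormal system $(q_k)$. The \emph{correction term} is
\begin{align}\label{Gamma}
\Gamma(x,u):=\sum_k\gamma_k,\qquad \gamma_k:=\la u,DC(x)[q_k]q_k\ra .
\end{align}
In $\R^d$ this expression appears in \cite[Rem.~2.5]{ABI}. We only use it under the tangency condition
\begin{align}\label{tangency}
C(y)n=0\quad\text{for all }y\in\D\text{ and }n\in\Np(y).
\end{align}

\begin{proposition}\label{prop-Gamma}
Assume \eqref{tangency}. Let $C$ be scalarly differentiable at $x\in\D$, and let $u\in\Np(x)$. Then $\gamma_k\le\mu_k$ for all $k$, so that $\Gamma(x,u)\in[-\infty,\infty)$ is well defined, and
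\begin{align}\label{duality}
\sup\big\{\Tr(vC(x)):(u,v)\in\Ns(x)\big\}=-\Gamma(x,u).
\end{align}
In particular, $\Gamma(x,u)$ does not depend on the choice of $(q_k)$ or of $DC(x)$.
\end{proposition}

\begin{proof}
This is proved in Section~\ref{sec-pmp}.
\end{proof}

\subsection{The Osgood condition}

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:\R_+\to\R_+$ which vanishes exactly at $0$. It is an \emph{Osgood modulus} if \eqref{osgood} holds. For instance, a modulus which equals $r\log^p(1/r)$ near $0$ is an Osgood modulus exactly when $p\le1$.

\begin{assumption}\label{ass-osgood}
There is an Osgood modulus $\omega$ with the following property. Every $x\in\D$ has a neighborhood $U=\D\cap B(x,r)$ on which $b=b_1+b_2$ and $C=C_1+C_2$, where, for some constant $K$ and all $y,z\in U$:
\begin{enumerate}
\item[(a)] The sets $b_2(U)\subset H$ and $C_2(U)\subset L_1(H)$ are relatively compact.
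\item[(b)] We have $\la y-z,b_1(y)-b_1(z)\ra\le K\|y-z\|\,\omega(\|y-z\|)$.
\item[(c)] Either there are bounded linear maps $T_z:H\to L_1(H)$ with
\begin{align}\label{C-taylor}
\|C_1(y)-C_1(z)-T_z(y-z)\|_1\le K\|y-z\|\,\omega(\|y-z\|),
\end{align}
or $C_1=\Sigma_1\Sigma_1^*$ for a map $\Sigma_1:U\to L_2(H)$ with
\begin{align}\label{Sigma-osgood}
\|\Sigma_1(y)-\Sigma_1(z)\|_2^2\le K\|y-z\|\,\omega(\|y-z\|).
\end{align}
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem-cases}
Assumption~\ref{ass-osgood} holds in each of the following cases.
\begin{enumerate}
\item $\D$ is locally compact. Take $b_1=0$ and $C_1=0$.
\item $\D$ is arbitrary, $C$ has an extension in $C^1(H,L_1(H))$, and near each point $b$ and $DC$ admit a multiple of a fixed Osgood modulus as modulus of continuity. Take $T_z=DC(z)$. This includes the case where (H1) holds and $b$ is locally Lipschitz.
\item $\D$ is arbitrary, and $b$ and $\sigma$ are locally Lipschitz.
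\end{enumerate}
\end{remark}

\subsection{Main results}

\begin{theorem}\label{thm-main}
Let $\D\subset H$ be closed, and let $C$ be scalarly differentiable at each point of $\D$. Consider the statements:
\begin{enumerate}
\item[(i)] $\D$ is stochastically invariant for \eqref{SDE}.
\item[(ii)] Whenever $x\in\D$ and $u\in\Np(x)$, we have $C(x)u=0$ and
\begin{align}\label{drift}
\la u,b(x)\ra-\tfrac12\Gamma(x,u)\le0 .
\end{align}
\item[(iii)] The positive maximum principle holds for $\gen$.
\end{enumerate}
Then {\rm (i)} $\Rightarrow$ {\rm (ii)} $\Leftrightarrow$ {\rm (iii)}. Under Assumption~\ref{ass-osgood} the three statements are equivalent.
\end{theorem}

\begin{proof}
Proposition~\ref{prop-nec} gives (i) $\Rightarrow$ (iii), Proposition~\ref{prop-pmp} gives (ii) $\Leftrightarrow$ (iii), and Theorem~\ref{thm-suff} gives (iii) $\Rightarrow$ (i).
\end{proof}

The implications between (i) and (iii) do not use the scalar differentiability of $C$. Note also that under (ii) the series \eqref{Gamma} converges absolutely, since $\gamma_k\le\mu_k$ and $\Gamma(x,u)>-\infty$.

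Next we relate $\Gamma$ to the series used in \cite{AT}. In the notation of that paper, $DC^j(x)T^j=DC(x)[Te_j]e_j$ for $T\in L(H)$, and $D\sigma^j(x)h=D\Sigma(x)[h]e_j$.

\begin{proposition}\label{prop-series}
In the situation of Proposition~\ref{prop-Gamma} the following holds.
\begin{enumerate}
\item If $C(x)$ has finite rank, with Moore--Penrose pseudoinverse $C(x)^+$, then
\[
\Gamma(x,u)=\sum_j\big\la u,DC^j(x)\big(C(x)C(x)^+\big)^j\big\ra .
\]
\item Whatever the rank,
\[
\Gamma(x,u)=\lim_{\lambda\downarrow0}\sum_j\big\la u,DC^j(x)\big(C(x)(C(x)+\lambda\Id)^{-1}\big)^j\big\ra .
\]
\item If $\Sigma$ is scalarly differentiable at $x$, then $C$ automatically is, and
\[
\Gamma(x,u)=\sum_j\la u,D\sigma^j(x)\sigma^j(x)\ra\quad\text{in }[-\infty,\infty).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
This is proved in Section~\ref{sec-series}.
\end{proof}

Sets with the Heine--Borel property are locally compact. Hence part (1) shows that Theorem~\ref{thm-main} contains \cite[Thm.~2.32]{AT}. Since $\ker C(x)=\ker\sigma(x)^*$, part (3) turns Theorem~\ref{thm-main} into the following statement.

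\begin{theorem}\label{thm-sigma}
If $\Sigma$ is scalarly differentiable at each point of $\D$, then Theorem~\ref{thm-main} holds with the two conditions in {\rm (ii)} replaced by
\[
\sigma(x)^*u=0,\qquad \la u,b(x)\ra-\frac12\sum_j\la u,D\sigma^j(x)\sigma^j(x)\ra\le0 .
\]
\end{theorem}

Condition \eqref{osgood} cannot be weakened in any of the three inequalities of Assumption~\ref{ass-osgood}.

\begin{theorem}\label{thm-sharp}
Let $\dim H=\infty$, and let $\omega$ be a modulus which violates \eqref{osgood}. There is a closed set $\D$, locally compact at all points but one, on which {\rm (ii)} and {\rm (iii)} hold while {\rm (i)} fails, for coefficients of each of the following two kinds. They are defined on all of $H$ and satisfy Assumption~\ref{ass-growth}, and $K$ is a constant.
\begin{enumerate}
\item[(a)] We have $\sigma=0$ and $\|b(y)-b(z)\|\le K\omega(\|y-z\|)$.
\item[(b)] The drift is constant, $C\in C^1(H,L_1(H))$ has rank at most one, and
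\begin{align*}
\|DC(y)-DC(z)\|_{L(H,L_1(H))}&\le K\omega(\|y-z\|),\\
\|\Sigma(y)-\Sigma(z)\|_2^2&\le K\|y-z\|\,\omega(\|y-z\|).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
This is proved in Section~\ref{sec-sharp}.
\end{proof}

\subsection{The choice of the series}

In infinite rank one might try to keep the series of \cite{AT}, with $C(x)C(x)^+$ replaced by the orthogonal projection $P_C(x)$ onto $(\ker C(x))^\perp$. The resulting criterion would be false.

\begin{example}
Let $u,a_1,a_1',a_2,a_2',\dots$ be an orthonormal basis of $H$. Put $w_k(y):=\la y,a_k+ka_k'\ra$, and consider the closed convex set
\[
\D:=\Big\{y\in H:\la y,u\ra+\frac12\sum_kw_k(y)^2\le0\Big\}.
\]
Let $b:=-(\sum_kk^{-2})u$, and define a continuous affine map $\Sigma:H\to L_2(H)$ by $\Sigma(y)u:=0$ and
\[
\Sigma(y)a_k:=k^{-1}a_k-k^{-1}w_k(y)u,\qquad \Sigma(y)a_k':=k^{-2}a_k'-k^{-1}w_k(y)u .
\]
The solution of \eqref{SDE} satisfies $dw_k(X)=k^{-1}(dB_k+dB_k')$, with independent standard Brownian motions $B_k,B_k'$, and $d\la X,u\ra=-\sum_k\big(k^{-2}dt+w_k(X)\,dw_k(X)\big)$. By It\^o's formula the function defining $\D$ is constant along solutions started in $\D$. Hence $\D$ is invariant.

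The vector $u$ is a proximal normal at $0$, and $P_C(0)$ projects onto $u^\perp$. We have $\la u,C(y)a_k\ra=-k^{-2}w_k(y)$ and $\la u,C(y)a_k'\ra=-k^{-3}w_k(y)$. So $\Gamma(0,u)=-2\sum_kk^{-2}$, and \eqref{drift} is an equality. On the other hand, $h_k^\pm:=(a_k\pm a_k')/\sqrt2$ satisfies
\[
\la u,DC(0)[h_k^\pm]h_k^\pm\ra=-k^{-2}\mp\tfrac12(k^{-1}+k^{-3}).
\]
Choose $Q$ so that $(e_j)$ is an enumeration of $u$ and the $h_k^\pm$, and let $\sigma:=\Sigma Q^{-1/2}$. By Riemann's rearrangement theorem, the enumeration can be chosen so that the series $\sum_j\la u,DC^j(0)P_C(0)^j\ra$ diverges, or has any prescribed sum. In particular, the assertions about this series in \cite[Prop.~2.34]{AT} need a restriction such as finite rank.
\end{example}

\section{Invariant manifolds, cones and balls}\label{sec-examples}

A closed finite dimensional submanifold with boundary is locally compact. Hence Theorems~\ref{thm-main} and~\ref{thm-sigma} characterize its invariance without the Heine--Borel hypothesis imposed in \cite[Sec.~3]{AT}. In the next two examples both (H2) and (H3) fail. We take $H=\ell^2$, and $b$ is locally Lipschitz and of linear growth.

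\begin{example}
Let $\D=\ell^2_+$, and let $a\in\ell^2$ have positive entries. Consider
\[
dX^k_t=b_k(X_t)\,dt+\sqrt{a_kX^k_t}\,dB^k_t,\qquad k\in\N,
\]
with independent Brownian motions $B^k$. Here $C(x)=\operatorname{diag}(a_kx_k)$ is a bounded linear function of $x$ with values in $L_1(H)$. The proximal normals at $x$ are the vectors $u\le0$ with $u_kx_k=0$ for all $k$. They satisfy $C(x)u=0$ and $\Gamma(x,u)=\sum_{k:\,x_k>0}a_ku_k=0$. Thus the system has an $\ell^2_+$-valued weak solution from every point of $\ell^2_+$ if and only if $b_k(x)\ge0$ whenever $x\in\ell^2_+$ and $x_k=0$.
\end{example}

\begin{example}
Let $\D$ be the closed unit ball and $dX=b(X)\,dt+\sqrt{1-\|X\|^2}\,dW$. Then $C(x)=(1-\|x\|^2)Q$ is smooth and vanishes on the unit sphere. So the ball is invariant if and only if $\la x,b(x)\ra\le0$ on the sphere.
\end{example}

\section{Approximation by Markov chains}\label{sec-chains}

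The construction in this section will be applied to several pairs of coefficients, so we introduce some terminology.

\begin{definition}\label{def-pairs}
A pair of continuous maps $\beta:\D\to H$ and $c:\D\to S_1^+(H)$ is \emph{admissible} if $\|\beta(x)\|^2+\Tr c(x)\le K(1+\|x\|^2)$ for some constant $K$. It is \emph{subtangential at $x$} if
\begin{align}\label{subtangential}
\la u,\beta(x)\ra+\tfrac12\Tr(vc(x))\le0\quad\text{for all }(u,v)\in\Ns(x),
\end{align}
and \emph{subtangential} if this holds at every $x\in\D$.

A \emph{$(\beta,c)$-process} is a $\D$-valued c\`adl\`ag adapted process $X$, with deterministic $X_0$, such that
\[
M_t:=X_t-X_0-\int_0^t\beta(X_s)\,ds
\]
is a locally square-integrable martingale, and $\la M,h\ra$ and $\la M,g\ra$ have predictable covariation $\int_0^\cdot\la c(X_s)h,g\ra\,ds$ for all $h,g\in H$.
\end{definition}

\begin{proposition}\label{prop-chains}
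Let $(\beta,c)$ be admissible and subtangential, and let $\epsilon>0$. There is an admissible pair $(\beta_\epsilon,c_\epsilon)$ with
\[
\|\beta_\epsilon(z)-\beta(z)\|+\|c_\epsilon(z)-c(z)\|_1\le\epsilon,\qquad z\in\D,
\]
such that each point of $\D$ is the starting point of a $(\beta_\epsilon,c_\epsilon)$-process whose jumps have norm at most $\epsilon$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Give $Z:=H\times S_1(H)$ the sum norm, and let $\Phi(h):=(h,h\otimes h)\in Z$. Fix $z\in\D$. We claim that $(\beta(z),c(z))$ lies in the closed convex cone generated by the vectors $\Phi(y-z)$, $y\in\D\cap B(z,\epsilon)$.

Every continuous linear functional on $Z$ has the form $(h,T)\mapsto\la u,h\ra+\frac12\Tr(vT)$ with $u\in H$ and a self-adjoint $v\in L(H)$. If it is nonpositive on these vectors, then $(u,v)\in\Ns(z)$. By \eqref{subtangential} it is then nonpositive at $(\beta(z),c(z))$. The claim follows from the Hahn--Banach theorem.

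\emph{Step 2.} By Step 1 there is a finitely supported nonnegative measure $\nu_z$ on $\D$ such that
\[
\operatorname{supp}\nu_z\subset B(z',\epsilon),\qquad
\Big\|\int\Phi(y-z')\,\nu_z(dy)-(\beta(z'),c(z'))\Big\|_Z<\epsilon
\]
for $z'=z$. By continuity this persists for all $z'$ in a relatively open neighborhood $O_z$ of $z$. Let $(p_i)$ be a countable, locally finite, continuous partition of unity on $\D$, with $p_i$ supported in some $O_{z_i}$. Define
\[
\nu(z,\cdot):=\sum_ip_i(z)\nu_{z_i},\qquad
(\beta_\epsilon(z),c_\epsilon(z)):=\int\Phi(y-z)\,\nu(z,dy).
\]
This pair is continuous, and by convexity it is within $\epsilon$ of $(\beta,c)$. The measure $\nu(z,\cdot)$ is carried by $\D\cap B(z,\epsilon)$, and its total mass is finite and continuous in $z$.

\emph{Step 3.} Put $\chi(z):=(1+\nu(z,\D))^{-1}$. The kernel $\chi(z)\nu(z,dy)$ has mass at most one, so it is the jump kernel of a nonexplosive Markov chain on $\D$. This chain is a $(\chi\beta_\epsilon,\chi c_\epsilon)$-process. The time change of Lemma~\ref{lem-time} removes the factor $\chi$.
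\end{proof}

\begin{corollary}\label{cor-flow}
Let $V:\D\to H$ be bounded and continuous, with $\la n,V(z)\ra\le0$ for all $z\in\D$ and $n\in\Np(z)$. For $y\in\D$ and $\eta>0$ there is a c\`adl\`ag path $z:[0,1]\to\D$ with
\[
\sup_{t\le1}\Big\|z(t)-y-\int_0^tV(z(r))\,dr\Big\|\le\eta .
\]
\end{corollary}

\begin{proof}
The pair $(V,0)$ is subtangential by Remark~\ref{rem-normals}. For the process of Proposition~\ref{prop-chains} started at $y$, Doob's inequality gives $\E[\sup_{t\le1}\|M_t\|^2]\le4\epsilon$. So some sample path satisfies the estimate with $\eta=\epsilon+2\sqrt\epsilon$.
\end{proof}

\section{The necessity proof}\label{sec-nec}

The arguments in this section are standard. They require only Assumption~\ref{ass-growth}.

\begin{proposition}\label{prop-nec}
\leavevmode
\begin{enumerate}
\item The positive maximum principle holds if and only if $(b,C)$ is subtangential.
\item If \eqref{SDE} has a $\D$-valued weak solution starting at $x$, then $(b,C)$ is subtangential at $x$.
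\item The positive maximum principle implies \eqref{tangency}.
\end{enumerate}
In particular, invariance implies the positive maximum principle.
\end{proposition}

\begin{proof}
Given $(u,v)\in\Ns(x)$ and $\epsilon>0$, the polynomial
\[
p(y):=\la u,y-x\ra+\tfrac12\la(v-\epsilon\Id)(y-x),y-x\ra
\]
is nonpositive on $\D\cap B(x,r)$ for some $r>0$. To prove subtangentiality at $x$, it is enough to show $\gen p(x)\le0$ and let $\epsilon\downarrow0$.

(1) Multiply $p$ by a smooth nonnegative function which equals one near $x$ and vanishes outside $B(x,r)$. The positive maximum principle for the product gives $\gen p(x)\le0$. For the converse, note that $(D\phi(x),D^2\phi(x))\in\Ns(x)$ by Taylor's theorem if $\phi$ attains its maximum over $\D$ at $x$.

(2) Let $\tau>0$ be the exit time of the solution from $B(x,r/2)$. By It\^o's formula,
\[
0\ge\E[p(X_{t\wedge\tau})]=\E\int_0^{t\wedge\tau}\gen p(X_s)\,ds .
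\]
Divide by $t$ and let $t\downarrow0$. Since $\gen p$ is continuous, and bounded on bounded sets, we obtain $\gen p(x)\le0$.

(3) Let $u\in\Np(x)$ and $\psi(y):=\la u,y-x\ra-\frac12\|y-x\|^2$. For $\lambda>0$ the function $e^{\lambda\psi}$ attains its maximum over $\D$ at $x$. Hence $\lambda\gen\psi(x)+\frac12\lambda^2\la C(x)u,u\ra\le0$. Letting $\lambda\to\infty$ gives $C(x)u=0$.
\end{proof}

\section{The positive maximum principle}\label{sec-pmp}

In this section we prove the formula \eqref{duality} and deduce the equivalence of (ii) and (iii). The main tool moves points of $\D$ along tangent vector fields, with second order control in a normal direction.

\begin{lemma}\label{lem-transport}
Let $F:\D\to L(H)$ be continuous, with $F(z)^*n=0$ for all $z\in\D$ and $n\in\Np(z)$. Suppose that $F$ is scalarly differentiable at $x$. Let $u\in\Np(x)$, and let $E\subset H$ be a finite dimensional subspace. To each $(y,w)\in\D\times E$ one can assign a point $y'\in\D$ such that, as $s:=\|y-x\|+\|w\|\to0$,
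\begin{align}
y'&=y+F(x)w+o(s),\label{transport-1}\\
\la u,y'-y\ra&=\big\la u,DF(x)\big[y-x+\tfrac12F(x)w\big]w\big\ra+o(s^2).\label{transport-2}
\end{align}
Consequently, if $(u,v)\in\Ns(x)$, then
\begin{align}\label{one-direction}
\la u,DF(x)[F(x)w]w\ra+\la vF(x)w,F(x)w\ra\le0\quad\text{for all }w\in H .
\end{align}
\end{lemma}

\begin{proof}
For $s=0$ take $y'=x$. Otherwise let $K:=\|F(x)\|+1$ and
\[
V(z):=\frac{K}{\max\{K,\|F(z)\|\}}\,F(z)w .
\]
This field is continuous, orthogonal to all proximal normals, and bounded by $Ks$. It equals $F(z)w$ on a neighborhood of $x$ which does not depend on $w$. Let $z(\cdot)$ be the path of Corollary~\ref{cor-flow} with $\eta=s^3$, and put $y':=z(1)$.

Uniformly in $t\in[0,1]$ we have $z(t)-x=O(s)$. The continuity of $F$ then yields
\begin{align}\label{path}
z(t)=y+tF(x)w+o(s),
\end{align}
which contains \eqref{transport-1}. Since $F(x)^*u=0$ and $\dim E<\infty$, we have
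\[
\la u,F(z)w\ra=\la u,DF(x)[z-x]w\ra+o(\|z-x\|)\,\|w\|
\]
as $\D\ni z\to x$, uniformly in $w\in E$. Inserting this and \eqref{path} into
\[
\la u,y'-y\ra=\int_0^1\la u,F(z(t))w\ra\,dt+O(s^3)
\]
gives \eqref{transport-2}.

For \eqref{one-direction}, apply the result to the pairs $(x,tw)$. Insert the points $y'$ into the definition of $\Ns(x)$, divide by $t^2/2$, and let $t\downarrow0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-Gamma}]
By \eqref{tangency}, Lemma~\ref{lem-transport} applies with $F=C$.

\emph{Step 1.} Let $(u,v)\in\Ns(x)$. Taking $w=q_k$ in \eqref{one-direction} gives
\[
\gamma_k\le-\mu_k\la vq_k,q_k\ra .
\]
The choice $v=-\Id$ shows that $\gamma_k\le\mu_k$. Summing over $k$ for a general $v$ shows that $\Tr(vC(x))\le-\Gamma(x,u)$.

\emph{Step 2.} Fix an integer $m\ge0$ not exceeding the rank of $C(x)$, and let
\[
P:=\sum_{k\le m}q_k\otimes q_k,\qquad R:=\sum_{k\le m}\mu_k^{-1}q_k\otimes q_k,\qquad E:=PH .
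\]
For $y\in\D$ put $h:=y-x$, and apply Lemma~\ref{lem-transport} with $w:=-Rh$. Then $s=O(\|h\|)$ and $C(x)w=-Ph$. Therefore
\begin{align*}
y'-x&=h-Ph+o(\|h\|),\\
\la u,y'-x\ra&=\la u,h\ra-\big\la u,DC(x)\big[h-\tfrac12Ph\big]Rh\big\ra+o(\|h\|^2).
\end{align*}
The point $y'$ belongs to $\D$, so it satisfies \eqref{prox}. This gives
\[
\la u,h\ra-\big\la u,DC(x)\big[h-\tfrac12Ph\big]Rh\big\ra-\tfrac12\|h-Ph\|^2\le o(\|h\|^2).
\]
In other words $(u,v_m)\in\Ns(x)$, where $v_m$ is the bounded self-adjoint operator with quadratic form
\[
\la v_mh,h\ra=-2\big\la u,DC(x)\big[h-\tfrac12Ph\big]Rh\big\ra-\|h-Ph\|^2,\qquad h\in H .
\]
Now $\la v_mq_k,q_k\ra$ equals $-\gamma_k/\mu_k$ for $k\le m$ and $-1$ for $k>m$. Thus
\[
\Tr(v_mC(x))=-\sum_{k\le m}\gamma_k-\sum_{k>m}\mu_k .
\]
As $m$ increases to the rank of $C(x)$, this tends to $-\Gamma(x,u)$, which proves \eqref{duality}.
\end{proof}

\begin{proposition}\label{prop-pmp}
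If $C$ is scalarly differentiable at each point of $\D$, then statements {\rm (ii)} and {\rm (iii)} of Theorem~\ref{thm-main} are equivalent.
\end{proposition}

\begin{proof}
Both statements imply \eqref{tangency}, by Proposition~\ref{prop-nec}(3), so we may assume it. By Proposition~\ref{prop-nec}(1) and Remark~\ref{rem-normals}, statement (iii) says that
\[
\la u,b(x)\ra+\tfrac12\sup\big\{\Tr(vC(x)):(u,v)\in\Ns(x)\big\}\le0
\]
for all $x\in\D$ and $u\in\Np(x)$. By \eqref{duality} this is \eqref{drift}.
\end{proof}

\section{The sufficiency proof}\label{sec-suff}

Assumption~\ref{ass-osgood} holds throughout this section. Put $\varrho(s):=\sqrt s\,\omega(\sqrt s)$ and $\varrho(\infty):=\infty$. The modulus $\omega$ is an infimum of affine functions with nonnegative coefficients, so $\varrho$ is concave. It is also continuous and increasing, and
\[
\varrho(2s)\le2\varrho(s),\qquad \int_0^1\frac{ds}{\varrho(s)}=2\int_0^1\frac{dr}{\omega(r)}=\infty .
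\]
Let $\Pi_N$ be the orthogonal projection onto $\{e_1,\dots,e_N\}^\perp$. We measure the loss of compactness by the functions $d_N(y):=\|\Pi_Ny\|^2$, for which
\[
\gen d_N(y)=2\la\Pi_Ny,b(y)\ra+\Tr(\Pi_NC(y)).
\]
The first lemma is a form of Pitt's theorem. It will dispose of the linear term in \eqref{C-taylor}.

\begin{lemma}\label{lem-pitt}
If $T:H\to L_1(H)$ is bounded and linear, then
\[
\lim_{N\to\infty}\sup_{\|h\|\le1}\big|\Tr\big(\Pi_NT(h)\big)\big|=0 .
\]
\end{lemma}

\begin{proof}
The map $h\mapsto(\la T(h)e_j,e_j\ra)_j$ is bounded from $H$ to $\ell^1$. Bounded sequences in $H$ have weakly convergent subsequences, and by Schur's theorem weakly convergent sequences in $\ell^1$ converge in norm (see \cite[Ch.~2]{AK}). So the map is compact. Finally, the elements of a compact subset of $\ell^1$ have uniformly small tails.
\end{proof}

\begin{lemma}\label{lem-defect}
Let $U$ and $K$ be as in Assumption~\ref{ass-osgood}. Let $(y_n)\subset U$ be a sequence such that $\bar d_N:=\lim_nd_N(y_n)$ and $\ell_N:=\lim_n\gen d_N(y_n)$ exist for each $N$. Then
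\[
\limsup_{N\to\infty}\ell_N\le6K\varrho(\bar d),\qquad\text{where }\bar d:=\inf_N\bar d_N .
\]
\end{lemma}

\begin{proof}
The sequences $(y_n)$ and $(b(y_n))$ are bounded. After passing to a subsequence, they have weak limits $y$ and $\bar b$, the sequence $(b_2(y_n))$ converges in norm, and
\[
\|y_n-y\|\to\delta,\qquad \la y_n-y,b(y_n)\ra\to\alpha .
\]
Since $\Id-\Pi_N$ has finite rank, $\Pi_Ny_n-(y_n-y)\to\Pi_Ny$ in norm. Hence
\begin{align}\label{defect-1}
\bar d_N=\delta^2+\|\Pi_Ny\|^2,\qquad \lim_n\la\Pi_Ny_n,b(y_n)\ra=\alpha+\la\Pi_Ny,\bar b\ra .
\end{align}
In particular $\bar d=\delta^2$. Also $\lim_m\lim_n\|y_n-y_m\|^2=2\delta^2$, so that
\begin{align}\label{defect-2}
\lim_m\lim_n\varrho(\|y_n-y_m\|^2)\le2\varrho(\bar d).
\end{align}

\emph{The drift.} Writing $y_n-y_m=(y_n-y)-(y_m-y)$, we find
\[
2\alpha=\lim_m\lim_n\la y_n-y_m,b(y_n)-b(y_m)\ra .
\]
The part $b_2$ does not contribute to this limit. By Assumption~\ref{ass-osgood}(b), \eqref{defect-1} and \eqref{defect-2},
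\[
\lim_N\lim_n2\la\Pi_Ny_n,b(y_n)\ra=2\alpha\le2K\varrho(\bar d).
\]

\emph{The dispersion.} The functionals $\Tr(\Pi_N\,\cdot)$ on $L_1(H)$ have norm at most one and tend to zero pointwise. So they tend to zero uniformly on $C_2(U)$. If \eqref{C-taylor} holds, then
\[
\Tr(\Pi_NC_1(y_n))\le\Tr(\Pi_NC_1(y_m))+\Tr\big(\Pi_NT_{y_m}(y_n-y_m)\big)+K\varrho(\|y_n-y_m\|^2).
\]
If \eqref{Sigma-osgood} holds, then
\[
\Tr(\Pi_NC_1(y_n))=\|\Pi_N\Sigma_1(y_n)\|_2^2\le2\|\Pi_N\Sigma_1(y_m)\|_2^2+2K\varrho(\|y_n-y_m\|^2).
\]
For fixed $m$, all terms on the right except the last tend to zero as $N\to\infty$, uniformly in $n$. For the term with $T_{y_m}$ this is Lemma~\ref{lem-pitt}. Now let $n$, $N$ and $m$ tend to infinity, in this order. By \eqref{defect-2} we get
\[
\limsup_N\limsup_n\Tr(\Pi_NC(y_n))\le4K\varrho(\bar d).
\]
Adding the two estimates proves the lemma.
\end{proof}

The constant $K$ varies from point to point. We make the estimate uniform by slowing the equation down.

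\begin{lemma}\label{lem-weight}
There are a continuous function $\chi:\D\to(0,1]$ and a constant $K_0$ with the following properties.
\begin{enumerate}
\item The maps $\chi b$ and $\chi C$ are bounded, and $g_N:=\chi\,\gen d_N$ satisfies $|g_N|\le K_0$ for all $N$.
\item Let $\iota(y):=(d_N(y),g_N(y))_{N\in\N}$, and let $\K$ be the closure of $\iota(\D)$ in the compact metrizable space $([0,\infty]\times[-K_0,K_0])^\N$. Every point $(\bar d_N,\bar g_N)_{N\in\N}$ of $\K$ satisfies
\begin{align}\label{K-ineq}
\limsup_N\bar g_N\le\varrho(\bar d),\qquad\text{where }\bar d:=\inf_N\bar d_N .
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $\D$ by countably many sets $U_i=\D\cap B(x_i,r_i)$, $i\ge1$, as in Assumption~\ref{ass-osgood}, with constants $K_i$. Define
\[
\chi_i(y):=\Big(1-\frac{\|y-x_i\|}{r_i}\Big)^+,\qquad
c_i:=\frac{2^{-i}}{(1+6K_i)(1+\|x_i\|+r_i)^2},\qquad
\chi:=\sum_ic_i\chi_i .
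\]
Then $\chi$ is continuous and positive, and $\chi(y)(1+\|y\|)^2\le\sum_i2^{-i}\chi_i(y)\le1$. With $K_0:=2L+L^2$ we get $|g_N|\le K_0\sum_i2^{-i}\chi_i$, and (1) follows.

For (2), let $\iota(y_n)$ converge to the given point. We may assume that $\chi_i(y_n)\to\bar\chi_i$ for each $i$. If all $\bar\chi_i$ vanish, then so do all $\bar g_N$. Otherwise $\chi(y_n)\to\bar\chi:=\sum_ic_i\bar\chi_i>0$, and $\gen d_N(y_n)\to\ell_N:=\bar g_N/\bar\chi$. Whenever $\bar\chi_i>0$, the sequence eventually lies in $U_i$, so Lemma~\ref{lem-defect} applies with the constant $K_i$. Therefore
\[
\limsup_N\bar g_N=\sum_ic_i\bar\chi_i\,\limsup_N\ell_N\le\sum_i6K_ic_i\,\varrho(\bar d)\le\varrho(\bar d).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm-suff}
Under Assumption~\ref{ass-osgood}, the positive maximum principle implies that $\D$ is stochastically invariant.
\end{theorem}

\begin{proof}
Fix $x\in\D$, and let $\chi$ be as in Lemma~\ref{lem-weight}. By Proposition~\ref{prop-nec}(1), the pair $(\chi b,\chi C)$ is subtangential. Proposition~\ref{prop-chains} provides $(\beta_n,c_n)$-processes $X^n$ starting at $x$, with jumps of norm at most $1/n$, where $(\beta_n,c_n)$ is uniformly within $1/n$ of $(\chi b,\chi C)$. These pairs are uniformly bounded. Hence, for a constant $K_1$,
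\begin{align}\label{increments}
\E\big[\|X^n_{t+h}-X^n_t\|^2\,\big|\,\mathcal F^n_t\big]\le K_1(h+h^2),\qquad t,h\ge0,\ n\in\N .
\end{align}

\emph{Step 1: Occupation measures.} Let $m^n_s$ be the law of $\iota(X^n_s)$ on $\K$. After passing to a subsequence, the measures $ds\,m^n_s$ on $\R_+\times\K$ converge vaguely. Since $\K$ is compact, the first marginal of the limit is Lebesgue measure. So the limit has the form $ds\,m_s$ with probability measures $m_s$, and the convergence is weak on every set $[t_1,t_2]\times\K$.

By Lemma~\ref{lem-moments} and \eqref{increments},
\[
\E[d_N(X^n_t)]=d_N(x)+\int_0^t\E[g_N(X^n_s)]\,ds+O(1/n),
\]
locally uniformly in $t$. The coordinate $\bar g_N$ is a continuous function on $\K$. Thus the following limit exists, locally uniformly in $t$:
\begin{align}\label{aN}
a_N(t):=\lim_n\E[d_N(X^n_t)]=d_N(x)+\int_0^t\int_\K\bar g_N\,dm_s\,ds .
\end{align}
The functions $a_N$ are $K_0$-Lipschitz and decrease to a continuous function $a\ge0$. Testing with the continuous functions $\min\{\bar d_N,R\}$ and letting $R\to\infty$, we obtain
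\[
\int_{t_1}^{t_2}\int_\K\bar d_N\,dm_s\,ds\le\int_{t_1}^{t_2}a_N(s)\,ds\quad\text{for all }t_1<t_2 .
\]
It follows that $\int_\K\bar d\,dm_s\le a(s)$ for almost every $s$.

\emph{Step 2: Tightness.} Let $N\to\infty$ in \eqref{aN}. Fatou's lemma for $K_0-\bar g_N$, inequality \eqref{K-ineq} and Jensen's inequality give
\[
a(t)\le\int_0^t\int_\K\varrho(\bar d)\,dm_s\,ds\le\int_0^t\varrho(a(s))\,ds .
\]
For $\eta>0$, the function $A(t):=\eta+\int_0^t\varrho(a(s))\,ds$ satisfies $A\ge a$ and $A'\le\varrho(A)$. Hence $\int_\eta^{A(t)}ds/\varrho(s)\le t$. As $\eta\downarrow0$, the divergence of $\int_0^1ds/\varrho(s)$ forces $a(t)=0$.

For each fixed $n$ we also have $\E[d_N(X^n_t)]\downarrow0$ as $N\to\infty$. Together with $a(t)=0$, this shows that
\[
\lim_{N\to\infty}\sup_n\E\big[\|\Pi_NX^n_t\|^2\big]=0 .
\]
Since $\sup_n\E[\|X^n_t\|^2]<\infty$, the sequence $(X^n_t)_n$ is tight in the norm topology for every $t$. By Theorem~\ref{thm-tight}, a subsequence of $(X^n)$ converges in law to a continuous $\D$-valued process $Y$.

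\emph{Step 3: The limit.} By Skorokhod's representation theorem we may assume that $X^n\to Y$ almost surely, locally uniformly in time. We use the filtrations generated by the processes. Then $\beta_n(X^n_s)\to(\chi b)(Y_s)$ and $c_n(X^n_s)\to(\chi C)(Y_s)$ boundedly.

Let $M^n$ be the martingale part of $X^n$, and let $h,g\in H$. On bounded time intervals, the martingales $\la M^n,h\ra$ have uniformly bounded jumps and predictable quadratic variations. By the Burkholder--Rosenthal inequality their fourth moments are bounded in $n$. So the martingale property of
\[
\la M^n_t,h\ra\qquad\text{and}\qquad\la M^n_t,h\ra\la M^n_t,g\ra-\int_0^t\la c_n(X^n_s)h,g\ra\,ds
\]
passes to the limit. Moreover $\lim_nM^n_t$ is square-integrable by Fatou's lemma. Hence $Y$ is a $(\chi b,\chi C)$-process.

Lemma~\ref{lem-time} turns $Y$ into a continuous $(b,C)$-process starting at $x$. By Theorem~\ref{thm-rep} this is a $\D$-valued weak solution of \eqref{SDE}.
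\end{proof}

\section{Proof of Proposition~\ref{prop-series}}\label{sec-series}

Define $S\in L(H)$ by $\la Sh,w\ra=\la u,DC(x)[h]w\ra$. If $T=\sum_kt_k\,q_k\otimes q_k$ is nuclear, then
\[
\sum_j\la u,DC^j(x)T^j\ra=\Tr(ST)=\sum_kt_k\gamma_k .
\]
Part (1) is the case $t_k=1$. For part (2), take $t_k=\mu_k/(\mu_k+\lambda)$, and apply monotone convergence to $\sum_kt_k\mu_k$ and $\sum_kt_k(\mu_k-\gamma_k)$.

For part (3), let $\Delta:=\Sigma(y)-\Sigma(x)$. The uniform boundedness principle, applied along sequences $y_n\to x$, gives $\|\Delta\|=O(\|y-x\|)$. Since $C(y)-C(x)=\Delta\Sigma(x)^*+\Sigma(x)\Delta^*+\Delta\Delta^*$, the map $C$ is scalarly differentiable at $x$, with
\[
DC(x)[h]=D\Sigma(x)[h]\,\Sigma(x)^*+\Sigma(x)\,(D\Sigma(x)[h])^* .
\]
We have $\ker C=\ker\Sigma^*$, so Lemma~\ref{lem-transport} applies with $F=\Sigma$. By \eqref{one-direction} with $v=-\Id$, the bounded quadratic form
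\[
\mathfrak q(w):=\|\Sigma(x)w\|^2-\la u,D\Sigma(x)[\Sigma(x)w]w\ra
\]
is nonnegative. Its sum over an orthonormal basis, taken in $[0,\infty]$, is therefore independent of the basis.

The form $\mathfrak q$ vanishes on $\ker\Sigma(x)$. The vectors $p_k:=\mu_k^{-1/2}\Sigma(x)^*q_k$ are an orthonormal basis of $(\ker\Sigma(x))^\perp$, and $\Sigma(x)p_k=\mu_k^{1/2}q_k$. As $\Sigma(x)^*u=0$, we get
\[
\mathfrak q(p_k)=\mu_k-\la u,D\Sigma(x)[q_k]\Sigma(x)^*q_k\ra=\mu_k-\gamma_k .
\]
Thus $\sum_j\mathfrak q(e_j)=\sum_k(\mu_k-\gamma_k)$. Subtracting both sides from $\sum_j\|\sigma^j(x)\|^2=\sum_k\mu_k<\infty$ proves (3). \qed

\section{Proof of Theorem~\ref{thm-sharp}}\label{sec-sharp}

In this section $K$ is a constant which may change from line to line.

\emph{Step 1: A smooth modulus.} Let $\zeta$ be a smooth probability density supported in $[1,2]$, and put $\tilde\omega(r):=\int\omega(rs)\zeta(s)\,ds$. Then $\omega\le\tilde\omega\le2\omega$. For $r>0$ we have $\tilde\omega(r)=r^{-1}\int\omega(s)\zeta(s/r)\,ds$. So $\tilde\omega$ is smooth on $(0,\infty)$, and
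\begin{align}\label{smooth-modulus}
|\tilde\omega^{(j)}(r)|\le Kr^{-j}\omega(r),\qquad j=0,1,2 .
\end{align}
The function $r\mapsto\int_0^rds/\tilde\omega(s)$ is finite because \eqref{osgood} fails, and unbounded because $\omega$ grows at most linearly. Its inverse $R:\R_+\to\R_+$ is strictly increasing and satisfies
\[
R'=\tilde\omega(R),\qquad R(0)=0,\qquad R(t)=o(t)\text{ as }t\downarrow0 .
\]

\emph{Step 2: The set.} Identify $H$ with $\R\oplus G$, where $G$ is the complex space $\ell^2$ regarded as a real Hilbert space. Let $G_k\subset G$ be the $k$-th coordinate plane, and put
\[
\D_k:=\{(t,\xi):t\ge1/k,\ \xi\in G_k,\ \|\xi\|=R(t)\},\qquad
\D:=\{0\}\cup\bigcup_{k\ge1}\D_k .
\]
Each $\D_k$ is closed and locally compact, and its distance to $\D\setminus\D_k$ is at least $R(1/k)>0$. Suppose that a convergent sequence $(t_n,\xi_n)$ has its terms in pairwise different sets $\D_k$. Then the $\xi_n$ are orthogonal, so $R(t_n)=\|\xi_n\|\to0$ and the limit is $0$. Hence $\D$ is closed, and it is locally compact away from $0$.

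\emph{Step 3: The coefficients.} For $\xi\ne0$ let $r:=\|\xi\|$, and let $\Theta(\xi):=r^{-2}(i\xi)\otimes(i\xi)$, a projection of rank one. We define
\begin{align*}
\text{(a)}\qquad b(t,\xi)&:=\big(1,\tilde\omega(r)\xi/r\big), & \Sigma(t,\xi)&:=0,\\
\text{(b)}\qquad b(t,\xi)&:=(1,0), & \Sigma(t,\xi)&:=\sqrt{2r\tilde\omega(r)}\;\Theta(\xi).
\end{align*}
In both cases $b(t,0):=(1,0)$, $\Sigma(t,0):=0$ and $\sigma:=\Sigma Q^{-1/2}$. Assumption~\ref{ass-growth} holds. In case (b) we have $C=2r\tilde\omega(r)\Theta$, which is differentiable at $\xi=0$ with derivative zero.

Let $f$ be the $G$-component of $b$, or $DC$, or $\Sigma$, viewed as a function of $\xi$. Let $m(r)$ be $\omega(r)$ in the first two cases and $\sqrt{r\omega(r)}$ in the third. The $j$-th derivative of $\Theta:G\setminus\{0\}\to L_1(H)$ has norm at most $Kr^{-j}$ for $j\le2$. With \eqref{smooth-modulus} this gives
\[
\|f(\xi)\|\le Km(r),\qquad\|Df(\xi)\|\le Km(r)/r\quad(\xi\ne0).
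\]
Here $m$ is nondecreasing and $m(r)/r$ is nonincreasing. Let $\delta:=\|\xi-\xi'\|$. If $\|\xi\|\le2\delta$, the first bound gives $\|f(\xi)-f(\xi')\|\le5Km(\delta)$. Otherwise the segment from $\xi$ to $\xi'$ avoids $B(0,\delta)$, and the second bound gives $\|f(\xi)-f(\xi')\|\le Km(\delta)$. These are the estimates claimed in the theorem.

\emph{Step 4: Statements {\rm (ii)} and {\rm (iii)} hold.} Let $(t_0,\xi_0)\in\D_k$ and $\kappa_t:=R'(t_0+t)/R(t_0+t)$. Put $\vartheta:=0$ in case (a), and $\vartheta_t:=\int_0^t\sqrt{2\kappa_s}\,dB_s$ in case (b), where $B$ is a real Brownian motion. The process
\[
X_t:=(t_0+t,\xi_t),\qquad\xi_t:=\frac{R(t_0+t)}{R(t_0)}\,e^{i\vartheta_t}\xi_0,
\]
stays in $\D_k$. In case (a) we have $d\xi_t=\kappa_t\xi_t\,dt$. In case (b), It\^o's formula gives $d\xi_t=\sqrt{2\kappa_t}\,i\xi_t\,dB_t$. Since $\kappa_t=\tilde\omega(\|\xi_t\|)/\|\xi_t\|$, in both cases $X$ is a continuous $(b,C)$-process. By Theorem~\ref{thm-rep} and Proposition~\ref{prop-nec}(2), the pair $(b,C)$ is subtangential at $(t_0,\xi_0)$.

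At the origin we have $C(0)=0$. Choose $y_k\in\D_k$ with first coordinate $1/k$. Then $ky_k\to(1,0)=b(0)$, because $R(t)=o(t)$. If $(u,v)\in\Ns(0)$, then $\la u,y_k\ra\le O(k^{-2})$, and so $\la u,b(0)\ra\le0$. Thus $(b,C)$ is subtangential everywhere. Propositions~\ref{prop-nec}(1) and~\ref{prop-pmp} give (iii) and (ii).

\emph{Step 5: Statement {\rm (i)} fails.} Suppose that $X$ is a $\D$-valued solution starting at $0$. Its first coordinate at time $t$ equals $t$, so $X_t\in\bigcup_k\D_k$ for $t>0$. The sets $\D_k$ are disjoint and open in $\D$. By continuity, each path therefore stays in a single $\D_k$ for all $t>0$. This is impossible for $t<1/k$. \qed

\appendix

\section{Martingales in Hilbert spaces}\label{app}

Throughout the appendix $(\beta,c)$ is an admissible pair, and $M$ denotes the martingale part from Definition~\ref{def-pairs}. We fix $K$ such that $2\la y,\beta(y)\ra+\Tr c(y)\le K(1+\|y\|^2)$ on $\D$.

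\begin{lemma}\label{lem-moments}
Let $X$ be a $(\beta,c)$-process. Then $M$ is square-integrable, and for every orthogonal projection $\Pi$ the process
\[
\|\Pi X_t\|^2-\int_0^t\big(2\la\Pi X_s,\beta(X_s)\ra+\Tr(\Pi c(X_s))\big)\,ds
\]
is a martingale.
\end{lemma}

\begin{proof}
It is a local martingale by integration by parts. The case $\Pi=\Id$ shows that $e^{-Kt}(1+\|X_t\|^2)$ is a nonnegative local supermartingale, hence a supermartingale. So $\E[\|X_t\|^2]$ is locally bounded in $t$, and $M$ is square-integrable. By Doob's inequality $\sup_{s\le t}\|X_s\|^2$ is integrable. Therefore the local martingale is a martingale.
\end{proof}

\begin{lemma}\label{lem-time}
Let $\chi:\D\to(0,1]$ be continuous, let $Y$ be a $(\chi\beta,\chi c)$-process, and put $A_t:=\int_0^t\chi(Y_s)\,ds$. Then $A$ is almost surely a homeomorphism of $\R_+$, and $Y\circ A^{-1}$ is a $(\beta,c)$-process.
\end{lemma}

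\begin{proof}
The process $e^{-KA_t}(1+\|Y_t\|^2)$ is a nonnegative supermartingale, so its paths are bounded on $\R_+$. On the event $\{A_\infty<\infty\}$ the path of $Y$ is thus bounded, and
\[
\int_0^\infty\chi(Y_s)\big(\|\beta(Y_s)\|+\Tr c(Y_s)\big)\,ds<\infty .
\]
Hence, almost surely on this event, the drift and the martingale part of $Y$ converge in norm as $t\to\infty$. The limit $Y_\infty$ lies in $\D$, so $\chi(Y_s)\to\chi(Y_\infty)>0$. This contradicts $A_\infty<\infty$, and the event is null.

Consequently $(A^{-1}_t)_{t\ge0}$ is a continuous increasing family of finite stopping times. Such a time change preserves local martingales. The last assertion now follows from the identity $\int_0^{A^{-1}_t}(\chi f)(Y_s)\,ds=\int_0^tf(Y_{A^{-1}_s})\,ds$ for $f=\beta$ and $f=c$.
\end{proof}

In view of Lemma~\ref{lem-moments}, the next statement is a case of the martingale representation theorem.

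\begin{theorem}[{\cite[Thm.~8.2]{DZ}}]\label{thm-rep}
Let $X$ be a continuous $(b,C)$-process. On an extension of the stochastic basis there is a $Q$-Wiener process $W$ with $M_t=\int_0^t\sigma(X_s)\,dW_s$. Thus $X$ is a weak solution of \eqref{SDE}.
\end{theorem}

\begin{theorem}[{\cite[Thms.~3.8.6 and~3.10.2]{EK}}]\label{thm-tight}
Let $X^n$ be c\`adl\`ag adapted processes in the complete separable metric space $\D$ which satisfy \eqref{increments}. Suppose that $(X^n_t)_n$ is tight for every $t$, and that the jumps of $X^n$ have norm at most $1/n$. Then a subsequence converges in law, for the Skorokhod topology, to a continuous $\D$-valued process.
\end{theorem}

\end{document}
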